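\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Total variation asymptotics for parametric martingale posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parametric martingale posterior is the law of the limit of a natural gradient recursion run on its own simulated data. Fong and Yiu proved a Bernstein--von Mises theorem for this law, with weak convergence, in fixed dimension and without a rate. We show that the convergence holds in total variation, under weaker and purely local conditions, for any consistent initial estimate, and even when the data are discrete. Under their conditions the rate is $n^{-1/2}$, which is optimal. With more smoothness we obtain an Edgeworth expansion whose total variation error is $O(d^2/n)$ in dimension $d$. It gives asymptotic normality when $d^2=o(n)$, a condition we show to be sharp, and the exact leading error of hybrid predictive resampling. It also shows that the natural gradient reproduces the skewness of the Bayesian posterior. With an explicit starting point and learning rate, predictive resampling therefore matches the posterior under any smooth prior up to a total variation error of order $n^{-1}$.
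\end{abstract}

\section{Introduction}

\subsection{Martingale posteriors}
A martingale posterior \citep{FHW} describes uncertainty about a parameter by simulating the observations that have not been seen. Starting from data $Y_{1:n}$, one draws a new observation from the current predictive distribution, updates the predictive, and repeats. This is called predictive resampling. In the parametric version the predictive is a plug-in density, the update is a stochastic gradient step, and the posterior is the law of the limit $\theta_\infty$ of the parameter sequence.

The main theorem of \citet{FY}, their Theorem 3, states that $n^{1/2}(\theta_\infty-\theta_n)$ converges weakly to a normal law with inverse Fisher information as covariance, for almost every data sequence. It assumes a strongly consistent initial estimate $\theta_n$, an inverse information that is continuously differentiable near the truth, and a fourth moment bound over the whole parameter space. The classical Bernstein--von Mises theorem has a stronger conclusion, since it holds in total variation and so controls all posterior probabilities at once. It is not evident that this can hold for a martingale posterior. There is no formula for a density, and for discrete data every finite stage of the recursion has a purely atomic law.

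This paper proves the theorem in total variation, with the optimal rate and under weaker assumptions (Theorem~\ref{th:bvm}). We then go beyond the normal limit, using an Edgeworth expansion whose error is explicit in the dimension (Theorem~\ref{th:edge}). The expansion shows that a martingale posterior can agree with a given Bayesian posterior to order $n^{-1}$ (Theorem~\ref{th:bayes}), and that asymptotic normality persists when $d^2=o(n)$ (Theorem~\ref{th:dim}).

\subsection{Related works}
The parametric recursion is studied by \citet{HW} and \citet{FY}; our references to statements in the latter are to the 2024 preprint. Predictive central limit theorems for other updates appear in \citet{FP20,FP25} and, for recursive least squares, in \citet{ARD}. Two recent papers are closest to ours. \citet{WFF} prove a Bernstein--von Mises theorem for general functionals, in probability and in the bounded Lipschitz metric, without a rate. \citet{XCJ} obtain a normal limit for a hybrid sampler driven by the raw score. For locally bounded scores and Lipschitz information, they also bound the error of a Gaussian tail against test functions with three bounded derivatives. Theorem~\ref{th:tv} covers their recursion and allows all bounded measurable test functions. The total variation results of \citet{GLPR} and \citet{LYF} concern a different object, the predictive distribution of an observation. Apart from cases where the law of $\theta_\infty$ is explicit, we know of no earlier total variation approximation or Edgeworth expansion for the parametric martingale posterior.

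Our proofs use several established ideas. Replacing martingale increments one at a time, with the remaining Gaussian variance acting as a smoother, is Lindeberg's method as used by \citet{Bolt}. Freezing the covariance at the terminal point is the first step of the parametrix method, developed for Markov chains whose innovations have densities by \citet{KM}. \citet{FPr} obtain densities from a local Gaussian approximation in a related way. On the Bayesian side, the posterior expansion we use goes back to \citet{Johnson} and \citet{Lindley}, and skew corrections in total variation, including in high dimension, are studied by \citet{Kats} and \citet{DPS}. \citet{Weng} proved a second-order property of the Bayesian bootstrap mean that is analogous to Theorem~\ref{th:bayes}.

\section{Methodology}
Let $\{p_\theta:\theta\in\Theta\}$ be a family of densities indexed by a Borel set $\Theta\subseteq\R^d$. Write $\ell(\theta,y)=\log p_\theta(y)$, with score $s=\nabla_\theta\ell$ and Fisher information $\I(\theta)$. Given $\theta_n$, predictive resampling generates
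\begin{equation}\label{eq:rec}
Y_k\sim p_{\theta_{k-1}},\qquad \theta_k=\theta_{k-1}+k^{-1}Z(\theta_{k-1},Y_k),\qquad k>n.
\end{equation}
The choice of main interest is the natural gradient $Z=\I^{-1}s$. We allow other updates, subject to the following standing assumption.

\begin{assumption}\label{as:basic}
The functions $p_\theta(y)$ and $Z(\theta,y)$ are jointly measurable. For each $\theta\in\Theta$ and $Y\sim p_\theta$, the vector $Z=Z(\theta,Y)$ has mean zero and a finite, positive definite covariance matrix $V(\theta)$.
\end{assumption}

For the natural gradient, $V=\I^{-1}$. Since we impose no global growth condition, the recursion may leave $\Theta$ or fail to converge. We then set $\theta_\infty=\dagger$, an extra point; otherwise $\theta_\infty=\lim_k\theta_k$. The probability of $\dagger$ is included in all our error bounds. Let $\Pi_n(\cdot\mid\theta)$ be the law of $\theta_\infty$ when $\theta_n=\theta$. The martingale posterior is $\Pi_n(\cdot\mid\theta_n)$, with $\theta_n$ estimated from $Y_{1:n}$.

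The hybrid sampler of \citet{FY} stops at a time $N\ge n$ and returns
\[
\theta_N+N^{-1/2}V(\theta_N)^{1/2}\xi,
\]
or $\dagger$ if the recursion has left $\Theta$. Here and below, $\xi$ is an independent $\N(0,I_d)$ vector. We denote the law of the output by $\Pi_{n,N}(\cdot\mid\theta)$. Thus $\Pi_{n,n}(\cdot\mid\theta)=\N\{\theta,V(\theta)/n\}$, and we put $\Pi_{n,\infty}=\Pi_n$. Using a tail sum of $k^{-2}$ in place of $1/N$, as they do, changes the law by $O(d^{1/2}/N)$ in total variation.

For vectors, matrices and higher-order arrays, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the entrywise Euclidean inner product and norm. The notation $A^{\otimes j}T$ means that the matrix $A$ acts on each of the $j$ indices of $T$. We write $\partial_u$ for the derivative along $u$, $B(\theta,\rho)$ for a closed ball, and $\phi_S$ for the $\N(0,S)$ density. For a signed measure, $\|\mu\|_{\TV}=\frac12\sup_{|f|\le1}|\int f\,d\mu|$.

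\section{Predictive central limit theorem}

\subsection{Normal approximation in total variation}
We first treat the starting point as fixed. The bounds of this section hold for every $n\ge1$, so they serve for both predictive and frequentist asymptotics.

\begin{assumption}[at $\theta_0$]\label{as:dini}
There are a ball $B=B(\theta_0,\rho)\subseteq\Theta$ and a constant $\lambda\ge1$ such that, for $\theta,\theta'\in B$ and $0<h\le1$,
\begin{gather*}
\lambda^{-1}I_d\preceq V(\theta)\preceq\lambda I_d,\qquad \|V(\theta)-V(\theta')\|\le\omega(\|\theta-\theta'\|),\\
E_\theta\{\|Z\|^2\min(1,h\|Z\|)\}\le\omega(h).
\end{gather*}
Here $\omega$ is concave and nondecreasing on $[0,\infty)$, with $\omega(0)=0$, $\omega(1)\ge1$ and
\[
\Omega(h)=\int_0^h\frac{\omega(r)}{r}\,dr<\infty.
\]
\end{assumption}

If $V$ is $\alpha$-H\"older and $E_\theta\|Z\|^{2+\alpha}$ is bounded near $\theta_0$, for some $0<\alpha\le1$, then $\omega(h)$ and $\Omega(h)$ can be taken proportional to $h^\alpha$. The update need not have a density or be non-lattice, and only its covariance is required to vary continuously with $\theta$.

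\begin{theorem}\label{th:tv}
Under Assumption~\ref{as:dini} at $\theta_0$, there is a constant $C$ depending only on $d$ and $\lambda$ such that, for all $n\ge1$,
\[
\big\|\Pi_n(\cdot\mid\theta_0)-\N\{\theta_0,V(\theta_0)/n\}\big\|_{\TV}\le C\,\Omega(n^{-1/2})+\frac{d\lambda}{n\rho^2}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:tv}. At time $k$ the increment has size $k^{-1}$, while the variation still to come has the much larger size $k^{-1/2}$. We smooth the test function at the larger scale and show that one step changes its expectation by $O\{k^{-1}\omega(k^{-1/2})\}$. These errors are summable, so the smoothing can be removed entirely as $k\to\infty$.

A first consequence is a conditional, total variation form of the predictive central limit theorem. Let $\mathcal F_N=\sigma(Y_{n+1},\ldots,Y_N)$.

\begin{corollary}\label{cor:pred}
Fix $n$ and $\theta_n$, and suppose Assumption~\ref{as:dini} holds at each point of an open set $O$. Almost surely on $\{\theta_\infty\in O\}$,
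\begin{equation}\label{eq:pred}
\big\|P(\theta_\infty\in\cdot\mid\mathcal F_N)-\N\{\theta_N,V(\theta_N)/N\}\big\|_{\TV}\to0\qquad(N\to\infty).
\end{equation}
The restriction of $\Pi_n(\cdot\mid\theta_n)$ to $O$ has a Lebesgue density. If $\Pi_n(O\mid\theta_n)=1$, then $\Pi_{n,N}(\cdot\mid\theta_n)\to\Pi_n(\cdot\mid\theta_n)$ in total variation.
\end{corollary}

\begin{proof}
By the Markov property, the conditional law in \eqref{eq:pred} is $\Pi_N(\cdot\mid\theta_N)$. Fix a path with $\theta_\infty\in O$, and let $B(\theta_\infty,\rho)$ be the ball given by Assumption~\ref{as:dini}. It eventually contains $B(\theta_N,\rho/2)$, and Theorem~\ref{th:tv} on the smaller ball gives \eqref{eq:pred}.

If $A\subseteq O$ is a Lebesgue null Borel set, it follows that $P(\theta_\infty\in A\mid\mathcal F_N)\to0$ on $\{\theta_\infty\in O\}$. By L\'evy's zero--one law the limit is the indicator of $\{\theta_\infty\in A\}$, so this event is null. Finally, the distance between $\Pi_{n,N}$ and $\Pi_n$ is at most the expectation of the distance in \eqref{eq:pred}, and bounded convergence applies.
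\end{proof}

\subsection{Edgeworth expansion}
To find the leading error we need more smoothness. We also keep track of the dimension. Let $T(\theta)=E_\theta(Z^{\otimes3})$.

\begin{assumption}[at $\theta_0$, with constant $K\ge1$]\label{as:smooth}
The function $V$ is twice continuously differentiable on a neighbourhood of $B=B(\theta_0,K^{-1}d^{-1/2})$ contained in $\Theta$. For $\theta,\theta'\in B$ and unit vectors $u$,
\begin{gather*}
K^{-1}I_d\preceq V(\theta)\preceq KI_d,\qquad \|\partial_uV(\theta)\|\le Kd^{1/2},\qquad \|\partial_u^2V(\theta)\|\le Kd,\\
E_\theta\|Z\|^4\le Kd^2,\qquad \|T(\theta)\|\le Kd,\qquad \|T(\theta)-T(\theta')\|\le Kd^{3/2}\|\theta-\theta'\|.
\end{gather*}
\end{assumption}

For fixed $d$, this says only that near $\theta_0$ the covariance is twice continuously differentiable, the third moments are Lipschitz and the fourth moments are bounded. For growing $d$, the stated powers follow from dimension-free bounds on the corresponding operator norms and on $E_\theta(u^TZ)^4$. Define
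\begin{equation}\label{eq:kappa}
W_{abc}=\sum_{e=1}^dV_{ae}\,\partial_eV_{bc},\qquad
\kappa_{abc}=\tfrac12\,(T_{abc}+W_{abc}+W_{bca}+W_{cab}),
\end{equation}
and let $H_S=-\nabla^3\phi_S/\phi_S$ be the array of cubic Hermite polynomials. The symmetric array $\kappa$ combines two sources of skewness: that of the increments themselves, and the effect of early increments on the variance of later ones.

\begin{theorem}\label{th:edge}
Suppose Assumption~\ref{as:smooth} holds at $\theta_0$. For $n\le N\le\infty$, let $\Psi_{n,N}$ be the signed measure whose density in the coordinate $h=n^{1/2}(\theta-\theta_0)$ is
\[
\phi_{V(\theta_0)}(h)\left\{1+\frac{1-(n/N)^2}{6n^{1/2}}\,\big\langle\kappa(\theta_0),H_{V(\theta_0)}(h)\big\rangle\right\}.
\]
There is a constant $C$ depending only on $K$ such that, for all $d$, $n$ and $N$,
\[
\big\|\Pi_{n,N}(\cdot\mid\theta_0)-\Psi_{n,N}\big\|_{\TV}\le C\,\frac{d^2}{n}.
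\]
\end{theorem}

The proof is in Appendix~\ref{app:edge}. It compares the hybrid samplers stopped at consecutive times and sums the differences, using bounds on Gaussian derivatives that do not depend on $d$. The case $N=\infty$ is the martingale posterior itself. No Cram\'er condition is required.

\subsection{Accuracy of hybrid predictive resampling}
The expansion determines the leading error of the hybrid sampler and, at $N=n$, of the normal approximation. Put
\[
\Gamma(\theta)=\frac1{12}\int\big|\langle\kappa(\theta),H_{V(\theta)}(h)\rangle\big|\,\phi_{V(\theta)}(h)\,dh.
\]

\begin{corollary}\label{cor:hybrid}
Under Assumption~\ref{as:smooth} at $\theta_0$, for all $N\ge n$,
\[
\left|\,\big\|\Pi_{n,N}(\cdot\mid\theta_0)-\Pi_n(\cdot\mid\theta_0)\big\|_{\TV}-\Big(\frac nN\Big)^2\frac{\Gamma(\theta_0)}{n^{1/2}}\right|\le C\,\frac{d^2}n.
\]
Moreover $c\|\kappa(\theta_0)\|\le\Gamma(\theta_0)\le C\|\kappa(\theta_0)\|$ and $\|\kappa(\theta_0)\|\le Cd$. The constants $c,C>0$ depend only on $K$.
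\end{corollary}

\begin{proof}
We have $\|\Psi_{n,N}-\Psi_{n,\infty}\|_{\TV}=(n/N)^2n^{-1/2}\Gamma(\theta_0)$, so the first claim follows from Theorem~\ref{th:edge}. The other bounds are Lemma~\ref{lem:gauss}(ii) and \eqref{eq:kbounds} in the Appendix.
\end{proof}

The relevant tuning parameter is thus the ratio $N/n$. A bounded number of imputations leaves the leading error of the normal approximation unchanged, $N=2n$ removes three quarters of it, and $N\ge n^{5/4}$ reduces it to the order of the remainder.

\begin{example}\label{ex:exp}
For the exponential distribution with mean $\theta$, the natural gradient is $Z=Y-\theta$. Then $V=\theta^2$ and $T=W=2\theta^3$, so $\kappa=4\theta^3$ and $\Gamma=E|\xi^3-3\xi|/3\approx0.503$ for every $\theta$. The standardized skewness $4n^{-1/2}$ in the expansion is also the leading skewness of the inverse gamma posterior. Proposition~\ref{prop:skew} will explain this agreement.
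\end{example}

\section{Bernstein--von Mises theorem}

\subsection{Frequentist asymptotics}
Now let the data have law $P^*$, let $d$ be fixed, and let $Z$ be the natural gradient. The martingale posterior depends on the data only through $\theta_n$, so bounds that are locally uniform in the starting point apply directly. The model need not be correctly specified in this subsection.

\begin{theorem}\label{th:bvm}
Suppose Assumption~\ref{as:dini} holds at $\theta^*$ and $\theta_n\to\theta^*$ in $P^*$-probability. Then
\begin{equation}\label{eq:bvm}
\big\|\Pi_n(\cdot\mid\theta_n)-\N\{\theta_n,\I(\theta^*)^{-1}/n\}\big\|_{\TV}\to0
\end{equation}
in $P^*$-probability. There is a constant $C$ such that, whenever $\|\theta_n-\theta^*\|\le\rho/2$,
\begin{equation}\label{eq:rate}
\delta_n:=\big\|\Pi_n(\cdot\mid\theta_n)-\N\{\theta_n,\I(\theta_n)^{-1}/n\}\big\|_{\TV}\le C\,\Omega(n^{-1/2}),
\end{equation}
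and the distance in \eqref{eq:bvm} is at most $\delta_n+C\omega(\|\theta_n-\theta^*\|)$. If Assumption~\ref{as:smooth} holds at $\theta^*$, then $n^{1/2}\delta_n\to\Gamma(\theta^*)$ in $P^*$-probability. Both limits hold almost surely if $\theta_n\to\theta^*$ almost surely.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:tv} on $B(\theta_n,\rho/2)\subseteq B(\theta^*,\rho)$. Concavity gives $\Omega(h)\ge\omega(h)\ge h$ for $h\le1$, so the term of order $1/n$ can be absorbed, which proves \eqref{eq:rate}. By \eqref{eq:interp}, the two normal laws differ by at most $C\|V(\theta_n)-V(\theta^*)\|$. This gives the second bound and hence \eqref{eq:bvm}.

Assumption~\ref{as:smooth} at $\theta^*$ implies the same assumption, with constant $2K$, at every point within $(2K)^{-1}d^{-1/2}$ of $\theta^*$. For $\theta_n$ in this ball, Corollary~\ref{cor:hybrid} gives $n^{1/2}\delta_n=\Gamma(\theta_n)+O(n^{-1/2})$, and $\Gamma$ is continuous at $\theta^*$. All these bounds are deterministic given $\theta_n$, so they preserve either mode of convergence.
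\end{proof}

\citet{FY} assume that $\I^{-1}$ is continuously differentiable near $\theta^*$ and that $E_\theta\|Z\|^4\le C(1+\|\theta\|^4)$ on all of $\Theta$. These conditions imply Assumption~\ref{as:dini} with $\omega$ linear. Theorem~\ref{th:bvm} therefore contains their Theorem 3 and its multivariate version, and gives $\delta_n=O(n^{-1/2})$ under their hypotheses. Example~\ref{ex:exp} shows that this rate cannot be improved. The theorem also covers weakly consistent estimators, a case they left open.

\subsection{Second-order agreement with the Bayesian posterior}
The natural gradient is chosen to produce the Bayesian asymptotic variance. It also produces the Bayesian skewness, which is governed by $L(\theta)=E_\theta\{\nabla^3\ell(\theta,Y)\}$.

\begin{proposition}\label{prop:skew}
Let $Z=\I^{-1}s$. Suppose that, at $\theta$, the integral $\int p_\theta$ can be differentiated three times under the integral sign, and $\int ss^Tp_\theta$ once, with all resulting terms integrable. Then $\kappa(\theta)=V(\theta)^{\otimes3}L(\theta)$.
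\end{proposition}

\begin{proof}
Write subscripts on $\ell$ for derivatives, and put
\[
M_{abc}=E_\theta(\ell_a\ell_b\ell_c),\qquad Q_{abc}=E_\theta(\ell_{ab}\ell_c+\ell_{ac}\ell_b+\ell_{bc}\ell_a).
\]
Differentiating $\int p_\theta=1$ three times gives the Bartlett identity $L+Q+M=0$. Also $\partial_a\I_{bc}=E_\theta(\ell_{ab}\ell_c+\ell_{ac}\ell_b)+M_{abc}$, whose sum over the three cyclic permutations of $(a,b,c)$ is $(2Q+3M)_{abc}$. Since $\partial_aV=-V(\partial_a\I)V$, we have $W=-V^{\otimes3}\nabla\I$, and also $T=V^{\otimes3}M$. Therefore
\[
\kappa=\tfrac12V^{\otimes3}(M-2Q-3M)=V^{\otimes3}L.\qedhere
\]
\end{proof}

To compare the two posteriors we use classical conditions for a Laplace expansion. Write $\ell_n(\theta)=n^{-1}\sum_{i\le n}\ell(\theta,Y_i)$.

\begin{assumption}\label{as:bayes}
The observations are independent with density $p_{\theta^*}$, and the following hold for some open ball $U\subseteq\Theta$ centred at $\theta^*$.
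\begin{enumerate}
\item[(i)] Each $\ell(\cdot,y)$ is four times continuously differentiable on $U$. Under $P^*$, $\|\nabla^j\ell(\theta^*,Y)\|$ is square integrable for $j=1,2,3$, and $\sup_U\|\nabla^4\ell(\cdot,Y)\|$ is integrable.
\item[(ii)] The natural gradient satisfies Assumption~\ref{as:smooth} and the conditions of Proposition~\ref{prop:skew} at $\theta^*$.
\item[(iii)] The prior $\pi$ is a probability density on $\Theta$, positive and twice continuously differentiable on $U$.
\item[(iv)] For each $\delta>0$ there is $\epsilon>0$ such that $\sup_{\|\theta-\theta^*\|\ge\delta}\ell_n(\theta)\le\ell_n(\theta^*)-\epsilon$ with probability tending to one.
\end{enumerate}
\end{assumption}

Let $\hat\theta_n$ be the maximum likelihood estimate, $J_n=-\nabla^2\ell_n(\hat\theta_n)$ and $L_n=\nabla^3\ell_n(\hat\theta_n)$. For a matrix $S$, let $L_n[S]$ be the vector with entries $\sum_{b,c}(L_n)_{abc}S_{bc}$. With probability tending to one, we can define
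\begin{gather*}
\theta_n^\pi=\hat\theta_n+n^{-1}J_n^{-1}\big\{\nabla\log\pi(\hat\theta_n)+\tfrac12L_n[J_n^{-1}]\big\},\\
A_n=J_n^{-1/2}\I(\hat\theta_n)^{1/2},\qquad D_n=\I(\hat\theta_n)^{-1/2}J_n\I(\hat\theta_n)^{-1/2}-I_d.
\end{gather*}
The point $\theta_n^\pi$ is the approximation of \citet{Lindley} to the posterior mean. The matrix $A_n$ is computed once and serves as a learning rate, a device that \citet{FY} suggest for misspecified models.

\begin{theorem}\label{th:bayes}
Suppose Assumption~\ref{as:bayes} holds, and let $\pi(\cdot\mid Y_{1:n})$ be the Bayesian posterior.
\begin{enumerate}
\item[(a)] The martingale posterior $\Pi_n^A$ with update $A_n\I^{-1}s$ satisfies
\[
\big\|\Pi_n^A(\cdot\mid\theta_n^\pi)-\pi(\cdot\mid Y_{1:n})\big\|_{\TV}=O_{P^*}(n^{-1}).
\]
\item[(b)] The martingale posterior with the unmodified update $\I^{-1}s$ satisfies
\[
\big\|\Pi_n(\cdot\mid\theta_n^\pi)-\pi(\cdot\mid Y_{1:n})\big\|_{\TV}=\tfrac14E_\xi\big|\xi^TD_n\xi-\tr D_n\big|+O_{P^*}(n^{-1}).
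\]
\end{enumerate}
Both conclusions also hold for the corresponding hybrid samplers with $N\ge n^{5/4}$.
\end{theorem}

The proof is in Appendix~\ref{app:bayes}. At order $n^{-1/2}$, each posterior differs from its normal limit by a linear, a quadratic and a cubic Hermite term. The starting point matches the first, the learning rate matches the second, and Proposition~\ref{prop:skew} matches the third.

In a full exponential family, under any smooth nonsingular parametrization, $J_n=\I(\hat\theta_n)$. Then $D_n=0$, and the original recursion attains the rate $n^{-1}$ through the choice of starting point alone. In other models, the leading error in (b) comes entirely from the gap between observed and expected information studied by \citet{EH}. For comparison, part (a) and Corollary~\ref{cor:hybrid} show that $\N(\theta_n^\pi,J_n^{-1}/n)$ is at distance $n^{-1/2}\{\Gamma(\theta^*)+o_{P^*}(1)\}$ from the Bayesian posterior. Predictive resampling as in (a) thus gains a factor of order $n^{1/2}$ over this normal approximation whenever $L(\theta^*)\ne0$.

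\section{Extensions}

\subsection{Growing dimension}
We now allow the model, its dimension $d$ and the point $\theta^*$ to depend on $n$.

\begin{theorem}\label{th:dim}
Suppose Assumption~\ref{as:smooth} holds at $\theta^*$ with $K$ independent of $n$, that $\|\theta_n-\theta^*\|=O_{P^*}\{(d/n)^{1/2}\}$, and that $d^2=o(n)$. With probability tending to one,
\[
\big\|\Pi_n(\cdot\mid\theta_n)-\N\{\theta_n,V(\theta_n)/n\}\big\|_{\TV}\le C\,\frac{d}{n^{1/2}},
\]
where $C$ depends only on $K$.
\end{theorem}

\begin{proof}
Since $(d/n)^{1/2}=o(d^{-1/2})$, Assumption~\ref{as:smooth} holds at $\theta_n$ with constant $2K$, with probability tending to one. Apply Corollary~\ref{cor:hybrid} with $N=n$.
\end{proof}

The next example shows that neither the rate nor the condition $d^2=o(n)$ can be improved under these assumptions.

\begin{example}
Let $Y$ consist of $d$ independent Poisson counts with means $d^{-1/2}\theta_a$, and let $\theta^*=d^{-1/2}(1,\ldots,1)$. The natural gradient is $Z=d^{1/2}Y-\theta$. The arrays $V$, $T$ and $W$ are diagonal, with
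\[
V_{aa}=d^{1/2}\theta_a,\qquad T_{aaa}=W_{aaa}=d\,\theta_a.
\]
Hence $\|\kappa(\theta)\|=2d\|\theta\|$. Within distance $d^{-1/2}/2$ of $\theta^*$ we have $1/2\le V_{aa}\le3/2$ and
\[
E_\theta\|Z\|^4\le(\tr V)^2+\sum_a(dV_{aa}+3V_{aa}^2)\le11d^2.
\]
So Assumption~\ref{as:smooth} holds with $K=22$ at every point within $d^{-1/2}/22$ of $\theta^*$, and $\|\kappa\|\ge d$ there. The maximum likelihood estimate $\theta_n=d^{1/2}\bar Y_n$ has mean squared error $d/n$, so it lies in this ball with probability at least $1-484d^2/n$. On that event, Corollary~\ref{cor:hybrid} bounds the distance in Theorem~\ref{th:dim} below by $cdn^{-1/2}-Cd^2/n$, with absolute constants. In particular, the distance does not tend to zero in probability if $d^2/n$ tends to a small positive limit.
\end{example}

\subsection{Regression}
Suppose future covariates are drawn from the empirical distribution of a fixed design $X_{1:n}$, and the score is preconditioned by the inverse of the average information $\widehat\I_n(\theta)$. This is \eqref{eq:rec} with the pair $(X,Y)$ as the observation and $V=\widehat\I_n^{-1}$. The law of the update now depends on $n$. Theorems~\ref{th:tv} and~\ref{th:edge} are finite-sample bounds, so it suffices that their assumptions hold with constants independent of $n$.

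\begin{example}
For logistic regression with inverse link $\sigma$,
\[
\widehat\I_n(\theta)=\frac1n\sum_{i=1}^n\sigma'(\theta^TX_i)X_iX_i^T,\qquad
T(\theta)=V(\theta)^{\otimes3}\,\frac1n\sum_{i=1}^n\sigma''(\theta^TX_i)X_i^{\otimes3}.
\]
The inverse information can grow exponentially in $\|\theta\|$. For this reason \citet{FY} truncate the preconditioner, and they leave the Bernstein--von Mises theorem for this model unproved. Let $d$ be fixed, the design bounded, and the eigenvalues of $n^{-1}\sum_iX_iX_i^T$ bounded away from zero for large $n$. On any bounded set of parameters, the eigenvalues of $\widehat\I_n$ are then bounded away from zero and infinity. Its first two derivatives, the derivative of $T$ and the update $Z$ are bounded there too, all uniformly in large $n$. For any consistent $\theta_n$, and with no truncation, the martingale posterior is therefore within $O_{P^*}(n^{-1/2})$ of $\N\{\theta_n,\widehat\I_n(\theta_n)^{-1}/n\}$ in total variation, and within $O_{P^*}(n^{-1})$ of its Edgeworth expansion.
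\end{example}

\section{Discussion}
Parametric martingale posteriors satisfy the Bernstein--von Mises theorem in the same metric as Bayesian posteriors, and the two can be made to agree one order beyond their common normal limit. Theorem~\ref{th:bayes} gives a large-sample answer to the question of \citet{FY} on how prior information might enter predictive resampling: to this order, a fixed smooth prior only shifts the starting point.

Some questions remain. We have not shown that the integrability condition on $\omega$ is necessary for convergence in total variation. The comparison with Bayes is limited to correctly specified models of fixed dimension, although Theorem~\ref{th:edge} supplies the martingale side of a high-dimensional comparison. Expansions of frequentist coverage would require tail bounds for the remainders in Theorem~\ref{th:bayes}, which we control only in probability.

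\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Prerequisites}

\subsection{Localization}
Let $B\subseteq\Theta$ be a ball centred at $\theta_0$ on which $\tr V\le b$. Let $\psi:\R^d\to B$ be continuous and equal to the identity on $B(\theta_0,r)$. The \emph{localized chain} starts at $\tilde\theta_n=\theta_0$ and follows
\[
Y_k\sim p_{\psi(\tilde\theta_{k-1})},\qquad \tilde\theta_k=\tilde\theta_{k-1}+k^{-1}Z\{\psi(\tilde\theta_{k-1}),Y_k\}.
\]
This is a recursion of the form \eqref{eq:rec} on all of $\R^d$, with covariance function $V\circ\psi$. Let $\tilde\Pi_{n,N}$ denote its hybrid and limiting laws.

\begin{lemma}\label{lem:loc}
The localized chain converges almost surely, and $E\|\tilde\theta_k-\theta_0\|^2\le b/n$ for all $k\ge n$. For $n\le N\le\infty$,
\[
\|\Pi_{n,N}(\cdot\mid\theta_0)-\tilde\Pi_{n,N}\|_{\TV}\le b/(nr^2).
\]
\end{lemma}

\begin{proof}
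The chain is a martingale, and orthogonality of its increments gives $E\|\tilde\theta_k-\theta_0\|^2\le b\sum_{j>n}j^{-2}\le b/n$. Hence it converges. Couple it with the original chain so that they agree until they first leave $B(\theta_0,r)$. If they never leave, their limits and hybrid outputs agree. By Doob's maximal inequality, they leave with probability at most $b/(nr^2)$.
\end{proof}

\subsection{Gaussian smoothing}
For symmetric $\Delta$ and positive definite $S+t\Delta$, the Gaussian density satisfies the heat equation
\begin{equation}\label{eq:heat}
\frac{d}{dt}\phi_{S+t\Delta}=\tfrac12\langle\Delta,\nabla^2\phi_{S+t\Delta}\rangle.
\end{equation}
Suppose $S$ and $S'$ have eigenvalues in $[\lambda^{-1},\lambda]$. Each derivative of $\phi_S$ is a polynomial multiple of $\phi_S$, so scaling gives
\begin{equation}\label{eq:dom}
\|\nabla^j\phi_{tS}(y)\|\le Ct^{-j/2}\phi_{2\lambda tI_d}(y),\qquad t>0,\quad 0\le j\le4,
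\end{equation}
with $C=C(d,\lambda)$. Integrating \eqref{eq:heat} along the segment from $tS$ to $tS'$ then gives
\begin{equation}\label{eq:interp}
|\phi_{tS}(y)-\phi_{tS'}(y)|\le C\|S-S'\|\,\phi_{2\lambda tI_d}(y).
\end{equation}

For bounds free of $d$ we use the Hermite arrays $\mathrm{He}_j=(-1)^j\nabla^j\phi_{I_d}/\phi_{I_d}$. If $A$ is a symmetric array of order $j$ and $q=\langle A,\mathrm{He}_j(\xi)\rangle$, then orthogonality and hypercontractivity give
\begin{equation}\label{eq:herm}
Eq^2=j!\,\|A\|^2,\qquad (Eq^4)^{1/4}\le3^{j/2}(Eq^2)^{1/2};
\end{equation}
see \citet[Chapters 3 and 5]{Janson}.

\begin{lemma}\label{lem:gauss}
(i) Let $|f|\le1$ and $F(m,S)=\int f(x)\phi_S(x-m)\,dx$. Then
\[
\|\nabla_m^jF(m,S)\|\le(j!)^{1/2}\lambda_{\min}(S)^{-j/2}.
\]
(ii) If $K^{-1}I_d\preceq V(\theta)\preceq KI_d$, then $c\|\kappa(\theta)\|\le\Gamma(\theta)\le C\|\kappa(\theta)\|$, with $c,C>0$ depending only on $K$.
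\end{lemma}

\begin{proof}
For symmetric $A$, a change of variables gives
\[
\langle A,\nabla_m^jF\rangle=E\big\{f(m+S^{1/2}\xi)\,\langle(S^{-1/2})^{\otimes j}A,\mathrm{He}_j(\xi)\rangle\big\}.
\]
Cauchy--Schwarz and \eqref{eq:herm} prove (i). For (ii), $12\Gamma=E|q|$ with $q=\langle(V^{-1/2})^{\otimes3}\kappa,\mathrm{He}_3(\xi)\rangle$, and $Eq^2$ lies between $6K^{-3}\|\kappa\|^2$ and $6K^3\|\kappa\|^2$. H\"older's inequality gives $Eq^2\le(E|q|)^{2/3}(Eq^4)^{1/3}$. Together with \eqref{eq:herm}, this yields $(Eq^2)^{1/2}/27\le E|q|\le(Eq^2)^{1/2}$.
\end{proof}

For finite signed measures on $\R^d$, the supremum defining total variation may be restricted to continuous $f$ with compact support. In the next two sections $f$ is such a function with $|f|\le1$, and no constant depends on $f$.

\section{Proof of Theorem \ref{th:tv}}\label{app:tv}

\subsection{Setup}
Apply Lemma~\ref{lem:loc} with $\psi$ the nearest point projection onto $B$, $r=\rho$ and $b=d\lambda$. This accounts for the term $d\lambda/(n\rho^2)$. Since $\psi$ is $1$-Lipschitz, the localized chain satisfies the inequalities of Assumption~\ref{as:dini} on all of $\R^d$. We work with this chain and drop the tildes. Constants depend only on $d$ and $\lambda$.

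Concavity gives $\omega(ah)\le(1+a)\omega(h)$ for $a\ge0$, and hence
\begin{equation}\label{eq:omega}
\int\omega(\|y\|)\,\phi_{2\lambda tI_d}(y)\,dy\le C\omega(t^{1/2}).
\end{equation}
Define
\[
u(t,\theta)=\int f(x)\,\phi_{tV(x)}(x-\theta)\,dx.
\]
The covariance is evaluated at $x$, so differentiating in $\theta$ requires no derivative of $V$. By \eqref{eq:heat} and \eqref{eq:dom},
\begin{equation}\label{eq:ubounds}
\|\nabla^ju\|\le Ct^{-j/2}\quad(0\le j\le3),\qquad |\partial_tu|\le Ct^{-1},\qquad|\partial_t^2u|\le Ct^{-2}.
\end{equation}
Using \eqref{eq:omega} as well,
\begin{align}
\big|\tfrac12\langle V(\theta),\nabla^2u\rangle-\partial_tu\big|
&=\tfrac12\Big|\int f(x)\big\langle V(\theta)-V(x),(\nabla^2\phi_{tV(x)})(x-\theta)\big\rangle\,dx\Big|\notag\\
&\le Ct^{-1}\omega(t^{1/2}).\label{eq:defect}
\end{align}
Finally, \eqref{eq:interp} and \eqref{eq:omega} give
\begin{equation}\label{eq:ends}
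\Big|u(t,\theta)-\int f(x)\phi_{tV(\theta)}(x-\theta)\,dx\Big|\le C\omega(t^{1/2}).
\end{equation}

\subsection{One-step bound}
Let $k\ge2$. In this subsection, $u$ and its derivatives are evaluated at $(1/k,\theta)$ unless arguments are shown. By \eqref{eq:ubounds}, the remainder in the second-order Taylor expansion of $u(1/k,\theta+z)$ is at most $C\min(k\|z\|^2,k^{3/2}\|z\|^3)$. Taking $z=Z/k$ and using $E_\theta Z=0$,
\begin{align*}
\Big|E_\theta u(1/k,\theta+Z/k)-u-\frac{1}{2k^2}\langle V(\theta),\nabla^2u\rangle\Big|
&\le\frac CkE_\theta\{\|Z\|^2\min(1,k^{-1/2}\|Z\|)\}\\
&\le\frac Ck\,\omega(k^{-1/2}).
\end{align*}
Since $1/(k-1)-1/k=k^{-2}+O(k^{-3})$, the time derivative bounds in \eqref{eq:ubounds} give
\[
u\{1/(k-1),\theta\}=u+k^{-2}\partial_tu+O(k^{-2}).
\]
Subtract, apply \eqref{eq:defect} with $t=1/k$, and note that $k^{-1}\le\omega(k^{-1/2})$. Uniformly in $\theta$,
\begin{equation}\label{eq:onestep}
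\big|E_\theta u(1/k,\theta+Z/k)-u\{1/(k-1),\theta\}\big|\le Ck^{-1}\omega(k^{-1/2}).
\end{equation}

\subsection{Main bound}
By the Markov property and \eqref{eq:onestep}, for every $N>n$,
\[
|Eu(1/N,\theta_N)-u(1/n,\theta_0)|\le C\sum_{k>n}\frac{\omega(k^{-1/2})}k\le C\int_n^\infty\frac{\omega(x^{-1/2})}x\,dx=2C\,\Omega(n^{-1/2}).
\]
We have $\omega(h)\le\Omega(h)\to0$ as $h\to0$. Thus \eqref{eq:ends} and the uniform continuity of $f$ show that $u(t,\cdot)\to f$ uniformly as $t\to0$. Since $\theta_N\to\theta_\infty$ almost surely, $Eu(1/N,\theta_N)\to Ef(\theta_\infty)$. Applying \eqref{eq:ends} once more at $t=1/n$,
\[
\Big|Ef(\theta_\infty)-\int f(x)\phi_{V(\theta_0)/n}(x-\theta_0)\,dx\Big|\le C\,\Omega(n^{-1/2}).
\]
Taking the supremum over $f$ completes the proof. \qed

\section{Proof of Theorem \ref{th:edge}}\label{app:edge}

\subsection{Setup}
All constants in this section, including those in $O(\cdot)$, depend only on $K$. Put $\rho=K^{-1}d^{-1/2}$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to one on $[0,1/4]$ and zero on $[1,\infty)$, and let
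\[
\psi(\theta)=\theta_0+\chi(\|\theta-\theta_0\|^2/\rho^2)\,(\theta-\theta_0).
\]
This maps $\R^d$ into $B$ and is the identity on $B(\theta_0,\rho/2)$. By Lemma~\ref{lem:loc} with $b=Kd$, localization costs at most $4K^3d^2/n$. It leaves $V(\theta_0)$ and $\kappa(\theta_0)$ unchanged.

For unit vectors $u$ we have $\|\partial_u\psi\|\le C$ and $\|\partial_u^2\psi\|\le C/\rho\le Cd^{1/2}$. By the chain rule, the localized chain satisfies the inequalities of Assumption~\ref{as:smooth} on all of $\R^d$, with the same eigenvalue bounds and with $C$ in place of $K$ elsewhere. We work with this chain and drop the tildes. In particular,
\begin{equation}\label{eq:moments}
E_\theta\|Z\|^j\le Cd^{j/2}\quad(1\le j\le4),\qquad E\|\theta_k-\theta_0\|\le C(d/n)^{1/2}.
\end{equation}

Summing over coordinate directions gives $\|\nabla V\|\le Cd$. Polarization gives $\|\partial_e\partial_uV\|\le Cd$, so $\|\nabla\partial_uV\|\le Cd^{3/2}$. From \eqref{eq:kappa},
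\[
\|W\|\le K\|\nabla V\|\le Cd,\qquad\|\partial_uW\|\le\|\partial_uV\|\,\|\nabla V\|+K\|\nabla\partial_uV\|\le Cd^{3/2}.
\]
Together with the bounds on $T$, this shows that
\begin{equation}\label{eq:kbounds}
\|\kappa(\theta)\|\le Cd,\qquad\|\kappa(\theta)-\kappa(\theta')\|\le Cd^{3/2}\|\theta-\theta'\|.
\end{equation}
By Lemma~\ref{lem:gauss}(ii), the distance in the theorem is always at most $1+Cdn^{-1/2}$. This proves the result when $d^2>n$, so we assume $d^2\le n$ from now on.

\subsection{One-step expansion}

\begin{lemma}\label{lem:step}
Let $k\ge2$. Let $U(m,S)$ be a smooth function of $m\in\R^d$ and positive definite $S$, with $\nabla$ denoting differentiation in $m$. Suppose that $\frac d{dt}U(m,S+t\Delta)=\frac12\langle\Delta,\nabla^2U(m,S+t\Delta)\rangle$ for symmetric $\Delta$, and that $\|\nabla^jU(m,S)\|\le Mk^{j/2}$ for $0\le j\le4$, all $m$ and all $S\succeq(Kk)^{-1}I_d$. Fix $\theta$, and put $\theta'=\theta+Z/k$ and $S=V(\theta)/(k-1)$. Then
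\[
\Big|E_\theta U\{\theta',V(\theta')/k\}-U(\theta,S)-\frac1{3k^3}\langle\kappa(\theta),\nabla^3U(\theta,S)\rangle\Big|\le CM\,\frac{d^2}{k^2}.
\]
\end{lemma}

\begin{proof}
Put $\Delta=V(\theta')/k-S$ and $\Delta_1=k^{-2}\{\partial_ZV(\theta)-V(\theta)\}$, where $\partial_Z=\sum_eZ_e\partial_e$. We have
\[
\Delta=\frac{V(\theta')-V(\theta)}k-\frac{V(\theta)}{k(k-1)}
\]
and $\|V\|\le Kd^{1/2}$. The derivative bounds on $V$ therefore give
\[
\|\Delta\|+\|\Delta_1\|\le Ck^{-2}d^{1/2}(1+\|Z\|),\qquad\|\Delta-\Delta_1\|\le Ck^{-3}d\,(1+\|Z\|^2).
\]
Every matrix on the segment from $S$ to $S+\Delta$ is at least $(Kk)^{-1}I_d$. Along this segment, the second derivative of $U$ is $\frac14\langle\Delta\otimes\Delta,\nabla^4U\rangle$. Hence
\[
U(\theta',S+\Delta)=U(\theta',S)+\tfrac12\langle\Delta_1,\nabla^2U(\theta',S)\rangle+O\big(Mk^2\|\Delta\|^2+Mk\|\Delta-\Delta_1\|\big).
\]
Now expand in the first argument. With all terms on the right evaluated at $(\theta,S)$,
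\begin{align*}
U(\theta',S)&=\sum_{j=0}^3\frac{\langle Z^{\otimes j},\nabla^jU\rangle}{j!\,k^j}+O(Mk^{-2}\|Z\|^4),\\
\langle\Delta_1,\nabla^2U(\theta',S)\rangle&=\langle\Delta_1,\nabla^2U\rangle+k^{-1}\langle Z\otimes\Delta_1,\nabla^3U\rangle+O(M\|\Delta_1\|\,\|Z\|^2).
\end{align*}
The remainders add up to at most
\[
CMk^{-2}\big\{d(1+\|Z\|^2)+\|Z\|^4+d^{1/2}(\|Z\|^2+\|Z\|^3)\big\},
\]
whose expectation is $O(Md^2k^{-2})$ by \eqref{eq:moments}.

For the main terms, use $E_\theta Z=0$, $E_\theta\Delta_1=-k^{-2}V(\theta)$ and $E_\theta(Z\otimes\Delta_1)=k^{-2}W(\theta)$. The two terms in $\nabla^2U$ cancel. The terms in $\nabla^3U$ sum to $\langle T+3W,\nabla^3U\rangle/(6k^3)$. This equals $\langle\kappa,\nabla^3U\rangle/(3k^3)$ because $\nabla^3U$ is symmetric.
\end{proof}

\subsection{Main bound}
Let $F$ be as in Lemma~\ref{lem:gauss}, and let $G=\langle\kappa(\theta_0),\nabla^3F\rangle$. Write $F_k$ and $G_k$ for their values at $\{\theta_k,V(\theta_k)/k\}$. By \eqref{eq:heat}, Lemma~\ref{lem:gauss}(i) and \eqref{eq:kbounds}, Lemma~\ref{lem:step} applies to $F$ with $M=C$ and to $G$ with $M=Cdk^{3/2}$.

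Apply it first to $F$ at $\theta=\theta_{k-1}$, and replace $\kappa(\theta_{k-1})$ by $\kappa(\theta_0)$. By \eqref{eq:moments} and \eqref{eq:kbounds}, the replacement costs at most $Ck^{-3}\cdot d^{3/2}(d/n)^{1/2}\cdot k^{3/2}$ in expectation. For $k>n$, we obtain
\begin{equation}\label{eq:F}
EF_k-EF_{k-1}=\frac{EG_{k-1}}{3k^3}+O(d^2n^{-1/2}k^{-3/2}).
\end{equation}
For $G$, the same lemmas and the inequality $d^2\le k$ give
\begin{equation}\label{eq:G}
|EG_k-EG_{k-1}|\le Cd^2+Cd^3k^{-1/2}\le Cd^2,\qquad|G_{k-1}|\le Cdk^{3/2}.
\end{equation}

Suppose $N$ is finite. For $n\le k\le N$, put
\[
w_k=(k^{-2}-N^{-2})/6,\qquad a_k=E(F_k+w_kG_k).
\]
Then $0\le w_k\le k^{-2}$ and $w_{k-1}-w_k=1/(3k^3)+O(k^{-4})$. By \eqref{eq:F} and \eqref{eq:G},
\begin{align*}
a_k-a_{k-1}&=(EF_k-EF_{k-1})-(w_{k-1}-w_k)EG_{k-1}+w_k(EG_k-EG_{k-1})\\
&=O(d^2n^{-1/2}k^{-3/2}+dk^{-5/2}+d^2k^{-2}).
\end{align*}
Summing over $n<k\le N$ gives $|a_N-a_n|\le Cd^2/n$.

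Since $w_N=0$, we have $a_N=\int f\,d\Pi_{n,N}$. At $m=\theta_0$, with $V=V(\theta_0)$ and $h=n^{1/2}(x-\theta_0)$,
\[
\nabla_m^3\phi_{V/n}(x-m)=n^{3/2}H_V(h)\,\phi_{V/n}(x-\theta_0),
\]
so $a_n=\int f\,d\Psi_{n,N}$. As $N\to\infty$, the hybrid output converges in probability to $\theta_\infty$, and $\Psi_{n,N}\to\Psi_{n,\infty}$ in total variation. Because $f$ is bounded and continuous, the bound extends to $N=\infty$. Taking the supremum over $f$ and adding the localization error completes the proof. \qed

\section{Proof of Theorem \ref{th:bayes}}\label{app:bayes}

\subsection{Setup}
Here $d$ is fixed. Write $\I_*$, $V_*$, $L_*$ and $\kappa_*$ for the values at $\theta^*$, and put $g_*=\nabla\log\pi(\theta^*)$. After shrinking $U$, the first two derivatives of $\log\pi$ are bounded on $U$.

By Assumption~\ref{as:bayes}(i) and (iv), a maximizer $\hat\theta_n$ exists with probability tending to one and is consistent. By (i) and the law of large numbers, the third and fourth derivatives of $\ell_n$ are bounded on $U$ by a constant, with probability tending to one. By (ii), $E\nabla^2\ell(\theta^*,Y)=-\I_*$. A Taylor expansion of $\nabla\ell_n(\hat\theta_n)=0$ and the central limit theorem now give
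\begin{equation}\label{eq:mle}
\hat\theta_n-\theta^*,\quad J_n-\I_*,\quad L_n-L_*,\quad A_n-I_d\quad\text{are all }O_{P^*}(n^{-1/2}).
\end{equation}

We use the coordinate $h=n^{1/2}(\theta-\hat\theta_n)$. We write $\simeq$ between two measures, or their densities, if their total variation distance is $O_{P^*}(n^{-1})$. For a vector $m$, a positive definite matrix $P$ and a symmetric array $\tau$, define
\[
e(h;m,P,\tau)=\phi_{P^{-1}}(h-m)\big\{1+\tfrac16\langle\tau,H_{P^{-1}}(h-m)\rangle\big\}.
\]
The second derivatives of $e$ in $(m,P,\tau)$ are polynomials in $h$ times Gaussian densities, so their $L_1$ norms are bounded near $(0,\I_*,0)$. If $m$, $P-\I_*$ and $\tau$ are $O_{P^*}(n^{-1/2})$, Taylor's theorem therefore gives
\begin{equation}\label{eq:lin}
e(h;m,P,\tau)\simeq\phi_{V_*}(h)\big\{1+m^T\I_*h-\tfrac12\langle P-\I_*,hh^T-V_*\rangle+\tfrac16\langle\tau,H_{V_*}(h)\rangle\big\}.
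\end{equation}

\subsection{Bayesian posterior}
This step is classical, and we include it to obtain the remainder in total variation. The posterior density of $h$ is proportional to $\phi_{J_n^{-1}}(h)\exp\{R_n(h)\}$, where
\[
R_n(h)=n\{\ell_n(\hat\theta_n+n^{-1/2}h)-\ell_n(\hat\theta_n)\}+\tfrac12h^TJ_nh+\log\frac{\pi(\hat\theta_n+n^{-1/2}h)}{\pi(\hat\theta_n)},
\]
with $R_n=-\infty$ outside the parameter space. Let $q_n(h)=\langle\nabla\log\pi(\hat\theta_n),h\rangle+\langle L_n,h^{\otimes3}\rangle/6$. For a small fixed $\delta>0$, with probability tending to one, the following hold for all $\|h\|\le\delta n^{1/2}$:
\begin{gather*}
|R_n(h)-n^{-1/2}q_n(h)|\le Cn^{-1}(\|h\|^2+\|h\|^4),\\
|R_n(h)|\le Cn^{-1/2}(\|h\|+\|h\|^3)\le1+\tfrac14h^TJ_nh.
\end{gather*}
Since $|\exp(R)-1-R|\le R^2\exp|R|$, it follows that
\[
\int_{\|h\|\le\delta n^{1/2}}\phi_{J_n^{-1}}\,\big|\exp(R_n)-1-n^{-1/2}q_n\big|\,dh=O_{P^*}(n^{-1}).
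\]
With probability tending to one, the complementary region corresponds to parameters with $\|\theta-\theta^*\|\ge\delta/2$. By Assumption~\ref{as:bayes}(iii) and (iv), the integral of $\phi_{J_n^{-1}}\exp(R_n)$ over it is then at most $Cn^{d/2}\exp(-n\epsilon)$. The integral of $\phi_{J_n^{-1}}(1+|q_n|)$ over it is also exponentially small.

As $q_n$ is odd, the normalizing constant is $1+O_{P^*}(n^{-1})$. Hence the posterior is $\simeq\phi_{J_n^{-1}}(1+n^{-1/2}q_n)$. By \eqref{eq:mle} and \eqref{eq:lin},
\begin{equation}\label{eq:bayes}
\pi(\cdot\mid Y_{1:n})\simeq\phi_{V_*}(h)\big\{1-\tfrac12\langle J_n-\I_*,hh^T-V_*\rangle+n^{-1/2}q_*(h)\big\},
\end{equation}
where $q_*(h)=\langle g_*,h\rangle+\langle L_*,h^{\otimes3}\rangle/6$.

\subsection{Martingale posterior}
Let $A=A_n$ in case (a) and $A=I_d$ in case (b). Given the data, the update $A\I^{-1}s$ has mean zero, covariance $AV(\theta)A^T$ and third moments $A^{\otimes3}T(\theta)$. By \eqref{eq:mle} and Assumption~\ref{as:bayes}(ii), it satisfies Assumption~\ref{as:smooth} at $\theta_n^\pi$ with a fixed constant, with probability tending to one. Its array \eqref{eq:kappa} is a polynomial in $A$, $V$, $\nabla V$ and $T$. The last three are Lipschitz near $\theta^*$, so the value of this array at $\theta_n^\pi$ is $\kappa_*+O_{P^*}(n^{-1/2})$.

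By Theorem~\ref{th:edge}, the martingale posterior is therefore $\simeq e(h;m_n,P_n,\tau_n)$, where
\begin{gather*}
m_n=n^{1/2}(\theta_n^\pi-\hat\theta_n)=n^{-1/2}V_*\{g_*+\tfrac12L_*[V_*]\}+O_{P^*}(n^{-1}),\\
P_n=\{AV(\theta_n^\pi)A^T\}^{-1},\qquad\tau_n=n^{-1/2}\kappa_*+O_{P^*}(n^{-1}).
\end{gather*}
The same holds for the hybrid sampler with $N\ge n^{5/4}$, since then $(n/N)^2\le n^{-1/2}$. Proposition~\ref{prop:skew} gives
\[
\langle\kappa_*,H_{V_*}(h)\rangle=\langle L_*,V_*^{\otimes3}H_{V_*}(h)\rangle=\langle L_*,h^{\otimes3}\rangle-3\langle L_*[V_*],h\rangle.
\]
On substituting in \eqref{eq:lin}, the two terms in $L_*[V_*]$ cancel. What remains is the right side of \eqref{eq:bayes} with $P_n$ in place of $J_n$. The distance between the two posteriors is thus
\[
\tfrac14\int\big|\langle J_n-P_n,hh^T-V_*\rangle\big|\,\phi_{V_*}(h)\,dh+O_{P^*}(n^{-1}).
\]

Finally, $\theta_n^\pi-\hat\theta_n=O_{P^*}(n^{-1})$. In case (a), $A_nV(\hat\theta_n)A_n^T=J_n^{-1}$, so $P_n=J_n+O_{P^*}(n^{-1})$ and the claim follows. In case (b), $P_n=\I(\hat\theta_n)+O_{P^*}(n^{-1})$, so \eqref{eq:mle} gives
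\[
V_*^{1/2}(J_n-P_n)V_*^{1/2}=D_n+O_{P^*}(n^{-1}).
\]
The substitution $h=V_*^{1/2}\xi$ completes the proof. \qed

\end{document}
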